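\documentclass[12pt]{iopart}
\usepackage{amssymb}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\s{{\rm s}}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\Z{\mathbb{Z}}
\def\Fr{F_{\rm R}}

\begin{document}

\title{Fidelity, Purity and Entanglement Spectrum of Weakly Coupled Chaotic Maps Beyond the Ehrenfest Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the exponential (golden rule) decay of fidelity, reduced fidelity and purity for two weakly coupled quantum cat maps. There is no randomness in the dynamics or in the initial state, and no assumption on multi-time correlations. The result holds for almost all prime dimensions $N$, for every product state localized in position, and for decay times from beyond $(\ln N)^2$ up to $N^{c/\ln\ln N}$, which exceeds every power of the Ehrenfest time. In the same range we determine the whole Schmidt spectrum, and from it the R\'enyi and von Neumann entropies. The formula for the spectrum is shown to fail at any fixed power of $N$. Finally, we prove that a single cat map in a pure state acts as a Markovian bath for an arbitrary central system, with an error independent of the size and the dynamics of that system.
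\end{abstract}

\section{Introduction}

A quantum device loses coherence through its coupling to degrees of freedom that are not under control. It is widely believed that a few such degrees of freedom, if they are chaotic, act as a heat bath does. \v Znidari\v c and Prosen \cite{ZP} studied this question by means of the fidelity $F$, the reduced fidelity $\Fr$ and the purity $I$. They proved $F^2\le\Fr^2\le I$ and computed all three to second order in the coupling $\delta$. For two mixing subsystems they argued, and checked on kicked tops, that the second order exponentiates,
\begin{equation}
F^2(t)=\Fr^2(t)=I(t)=\exp(-2\Gamma t),\qquad \Gamma=2\sigma\delta^2/\hbar^2,
\label{eq:ZP}
\end{equation}
where $\sigma$ is the correlation sum of the coupling. For a fast mixing environment they also obtained a master equation. Both of these steps rest on assumptions about quantum correlation functions at times beyond the Ehrenfest time $t_{\rm E}\sim\ln(1/\hbar)$, where classical mixing no longer controls them.

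Laws of the type (\ref{eq:ZP}) have been derived by factorizing correlation functions, by semiclassical approximations and by random matrix arguments \cite{Prosen,JSB,CT,PJ}; see the reviews \cite{GPSZ,JP}. Entanglement entropies were treated perturbatively in \cite{FMT,Pul}. Dadras, Kitaev and Zhang \cite{DKZ} found the growth rate of the von Neumann entropy by summing the leading replica diagrams and continuing in the replica number. Master equations for chaotic baths have been obtained from the eigenstate thermalization hypothesis \cite{ETH}.

Much less has been proved. The weak coupling theorem of Davies \cite{Davies} needs an infinite bath, and in repeated interaction models \cite{AP} a fresh environment is supplied at every step. Erd\H os, Henheik and Kolupaiev \cite{EHK} proved exponential fidelity decay for bounded $\Gamma t$ when the Hamiltonian contains a Wigner random matrix. On negatively curved surfaces there are estimates showing that fidelity drops below one, but they give no decay rate \cite{ER,Riv}. We know of no proof of (\ref{eq:ZP}) beyond the Ehrenfest time for a deterministic quantized chaotic system.

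Here we give such a proof for quantum cat maps of dimension $N=1/2\pi\hbar$, for times up to $N^{c/\ln\ln N}$. We approximate the state vector itself, in norm. This yields, with error bounds: (i) the exponential laws for $F$, $\Fr$ and $I$; (ii) the complete Schmidt spectrum, from which the entropy formula of \cite{DKZ} follows for this model without replicas; and (iii) a master equation for any central system coupled to one cat map. We also show that the time range in (ii) cannot be extended to any fixed power of $N$.

\section{Measures of stability and coherence for coupled cat maps}

The Hilbert space of a cat map is $\ell^2(\Z/N\Z)$. For a row vector $k\in\Z^2$, the function $\exp(2\pi\ii k\cdot x)$ on the torus is quantized as
\begin{equation}
(T(k)\phi)(q)=e^{\ii\pi k_1k_2/N}e^{2\pi\ii k_2q/N}\phi(q+k_1).
\label{eq:T}
\end{equation}
These unitary operators satisfy $T(k)^\dagger=T(-k)$ and
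\begin{equation}
T(k)T(l)=e^{\ii\pi (k\wedge l)/N}T(k+l),\qquad k\wedge l:=k_1l_2-k_2l_1.
\label{eq:weyl}
\end{equation}
Let $A\in SL(2,\Z)$ have $|\tr A|>2$, with $A_{11}A_{12}$ and $A_{21}A_{22}$ even. There is then a unitary $U_A$, the quantum cat map, such that $U_A^\dagger T(k)U_A=T(kA)$ for all $k$ \cite{HB,KR1}. This is the only property of $U_A$ that we use.

Subscripts s and e refer to the central system and the environment. One step of the uncoupled and of the coupled evolution is given by
\begin{equation}
U=U_\s\otimes U_\e,\qquad U_\delta=U\exp(-\ii\kappa V),\qquad \kappa:=\delta/\hbar .
\end{equation}
The coupling is built from a fixed real trigonometric polynomial of zero mean, $v(x)=\sum_{k\neq0}v_k\exp(2\pi\ii k\cdot x)$. We consider two situations.

(I) {\em Two cat maps} $A_\s,A_\e$ of dimension $N$. Here $k=(k_\s,k_\e)\in\Z^4$, $A=A_\s\oplus A_\e$, $T(k)=T(k_\s)\otimes T(k_\e)$ and $V=\sum_kv_kT(k)$. The initial state is $\Psi=\phi_\s\otimes\phi_\e$.

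(II) {\em An arbitrary central system and one cat map} $A$. The Hilbert space of the central system, the unitary $U_\s$ and the initial state $\psi$ are arbitrary. We take $V=Q\otimes\sum_kv_kT(k)$, with $Q=Q^\dagger$ and $\|Q\|\le1$, and $\Psi=\psi\otimes\phi_\e$. We write $Q(\tau):=U_\s^{-\tau}QU_\s^\tau$.

In both cases the echo operator is
\begin{eqnarray}
M(t)&:=&U^{-t}U_\delta^t=e^{-\ii\kappa V(t-1)}\cdots e^{-\ii\kappa V(0)},\\
V(\tau)&=&\sum_{k\neq0}Q_k(\tau)\otimes T(kA^\tau).
\end{eqnarray}
In case (II), $Q_k(\tau)=v_kQ(\tau)$. In case (I), $Q_k(\tau)=v_k$ is a number and we put $\psi=1$. Products over time are always ordered with later times to the left.

Let $\rho_{\rm M}(t)$ be the reduced density matrix of the central system in the state $M(t)\Psi$. Following \cite{ZP}, we define
\begin{equation}
\fl F(t):=|\bra{\Psi}M(t)\ket{\Psi}|^2,\qquad \Fr(t):=\tr[\rho_{\rm M}(0)\rho_{\rm M}(t)],\qquad I(t):=\tr\rho_{\rm M}^2(t).
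\end{equation}
We denote by $\lambda(\Phi)$ the decreasing sequence of Schmidt coefficients of a bipartite vector $\Phi$, padded with zeros. Their squares are the eigenvalues of the reduced density matrix. Since $U$ is a tensor product, $\lambda(M(t)\Psi)=\lambda(U_\delta^t\Psi)$. Mirsky's inequality for singular values \cite{Mirsky} states that
\begin{equation}
\|\lambda(\Phi)-\lambda(\Phi')\|_2\le\|\Phi-\Phi'\|.
\label{eq:mirsky}
\end{equation}
Likewise $F$, $\Fr$, $I$ and $\rho_{\rm M}$ (in trace norm) are Lipschitz functions of the evolved vector on bounded sets, with constants independent of the dimension.

Fix $0<\theta<1/2$, $\Theta\ge1$ and $\nu>1$. Unless stated otherwise we assume the following.

(A1) The initial state of each cat map is a unit vector supported on at most $N^{1-\theta}$ cyclically consecutive sites $q$. It is otherwise arbitrary.

(A2) The coupling and the time satisfy
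\begin{equation}
0<\kappa\le1/\ln N,\qquad \kappa^2t\le\Theta,\qquad 1\le t\le t_*(N):=N^{\theta/(40\ln\ln N)}.
\end{equation}

(A3) $N$ is a sufficiently large {\em admissible} prime, as defined in section \ref{sec:res}. All but $O(x^{1-\theta/2})$ of the primes below $x$ are admissible, and the exceptions do not depend on $\kappa$, $t$ or the initial state.

Errors are measured by
\begin{equation}
\eta:=(\kappa\ln N)^{1/3}+(\ln N)^{-\nu},
\end{equation}
which tends to zero when $N\to\infty$ and $\kappa\ln N\to0$. The constants $c,C>0$ and those in $O(\cdot)$ depend only on $A$, $v$, $\theta$, $\Theta$ and $\nu$. A coherent state has a width of order $\sqrt N$ sites, so it lies within $O(\exp(-cN^{1-2\theta}))$ of a state obeying (A1). The theorems below therefore hold for all coherent states as well, including those centred on periodic orbits.

\section{Beyond linear response}

We first show that low orders of the Born series cannot distinguish the cat map from an infinite dimensional model. We then show that high orders are negligible, and finally that the infinite model factorizes over blocks of time.

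\subsection{Exclusion of resonances}
\label{sec:res}

Let $\bar N$ be the power of two with $\bar N/2<N\le\bar N$, and put
\begin{equation}
g:=4\log_2\bar N,\qquad m:=\lceil\log_2\log_2\bar N\rceil+1,\qquad D:=5m.
\end{equation}
In this subsection $A$ is a single $2\times2$ matrix. Fix a finite set ${\cal K}=-{\cal K}\subset\Z^2$ which contains $0$, the frequencies of $v$ and their pairwise sums. In case (I) it is to contain both components $k_\s,k_\e$ of these vectors. For a set of integer times ${\cal I}$, let ${\cal S}_n({\cal I})$ be the set of sums of $n$ vectors $kA^\tau$ with $k\in{\cal K}$ and $\tau\in{\cal I}$. We call $N$ admissible if, for each cat map present,
\begin{equation}
{\rm dist}(u_1,N\Z)>N^{1-\theta}\quad\mbox{for all nonzero }u\in{\cal S}_{2D}([g,t_*(\bar N)]).
\label{eq:adm}
\end{equation}

{\bf Lemma 1}. {\em (a) For large $N$, $n\le\bar N$ and $\tau\ge0$, the sets ${\cal S}_n([0,\tau])$ and ${\cal S}_n([\tau+g,\infty))$ have only $0$ in common. (b) At most $O(x^{1-\theta/2})$ primes below $x$ fail to be admissible.}

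{\bf Proof}: Let $e_\pm A=\Lambda^{\pm1}e_\pm$, where $|\Lambda|>2$, and write $u=\xi_+(u)e_++\xi_-(u)e_-$. Both eigendirections are irrational. For integer $u\neq0$ the number $u\wedge uA$ is therefore a nonzero integer. It is also a fixed multiple of $\xi_+(u)\xi_-(u)$, so $|\xi_+(u)\xi_-(u)|\ge c$.

A nonzero $u\in{\cal S}_n([\tau+g,\infty))$ has $|\xi_-(u)|\le C\bar N|\Lambda|^{-\tau-g}$. As $|\Lambda|^g\ge\bar N^4$, it follows that
\begin{equation}
|\xi_+(u)|\ge c\bar N^3|\Lambda|^\tau.
\label{eq:large}
\end{equation}
Every $u\in{\cal S}_n([0,\tau])$ has $|\xi_+(u)|\le C\bar N|\Lambda|^\tau$. This proves (a).

The first coordinate of $e_+$ is nonzero. Hence (\ref{eq:large}) with $\tau=0$ gives $|u_1|>\bar N$ for every $u$ occurring in (\ref{eq:adm}). A prime $N\in(\bar N/2,\bar N]$ that is not admissible thus divides one of the {\em nonzero} integers $u_1-r$, where $|r|\le\bar N^{1-\theta}$. With $t_*=t_*(\bar N)$, there are at most $3\bar N^{1-\theta}(Ct_*)^{2D}$ such integers. Each has modulus at most $\exp(Ct_*)$, and so has at most $Ct_*$ prime divisors. For large $\bar N$ we have $2D+1\le15\ln\ln\bar N$, whence
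\[
(Ct_*)^{2D+1}\le(\ln\bar N)^{C}\bar N^{3\theta/8}\le\bar N^{\theta/2}.
\]
Summing over the powers of two $\bar N$ proves (b).

Counting prime divisors in this way is a standard method of showing that multiplicative orders are large for most primes \cite{EM,KR2}.

\subsection{The infinite model and a classical majorant}

As in Bernstein's block method, we divide time into long blocks separated by gaps. Put
\begin{equation}
B:=\lceil(\kappa\ln N)^{-2/3}\rceil,\qquad L:=\lfloor t/B\rfloor-g,\qquad p:=\kappa^2L.
\end{equation}
If $L\le0$ then $\kappa t=O(\eta)$. In that case both sides of each formula in theorems 1--3 are within $O(\eta)$ of their values for $\kappa=0$, and there is nothing to prove. So let $L\ge1$, and define the blocks ${\cal I}_b:=\{\tau:\ b(L+g)-L\le\tau<b(L+g)\}$, $b=1,\dots,B$. We shall repeatedly use
\begin{equation}
p\le\Theta/B,\qquad B^{-1/2}\le\eta,\qquad \kappa(t-BL)\le\kappa B(g+1)=O(\eta).
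\label{eq:small}
\end{equation}
Set $Y(\tau):=-\ii\kappa V(\tau)-\kappa^2V(\tau)^2/2$ inside the blocks and $Y(\tau):=0$ outside them, and let $M':=\prod_{\tau<t}(1+Y(\tau))$. For real $y$ we have $|1-\ii y-y^2/2|^2=1+y^4/4$. Any partial product of the factors $1+Y(\tau)$ therefore changes the norm of a vector by a factor $1+O(\kappa^4t)=1+O(\kappa^2)$. Replacing the factors of $M(t)$ one at a time gives
\begin{equation}
\|M(t)-M'\|\le C\kappa(t-BL)+C\kappa^3t=O(\eta).
\label{eq:gaps}
\end{equation}

The infinite model is the noncommutative cat map of \cite{BNS}, whose multi-time correlations were studied in \cite{ABDF}. Each space $\ell^2(\Z/N\Z)$ is replaced by $\ell^2(\Z^2)$, and each $T(k)$ by
\begin{equation}
\hat T(k)\ket{l}:=e^{\ii\pi(k\wedge l)/N}\ket{k+l}.
\end{equation}
These unitaries also obey (\ref{eq:weyl}). Hats denote the objects obtained by this replacement, and the initial state is $\hat\Psi:=\psi\otimes\ket{0}$.

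Let ${\cal S}:={\cal S}_D([g,t_*(\bar N)])$. By (\ref{eq:T}), (A1) and (\ref{eq:adm}), the vectors $T(u)\phi$ with $u\in{\cal S}$ have pairwise disjoint supports. So for each cat map, $\ket{u}\mapsto T(u)\phi$ is an isometry on $\ell^2({\cal S})$ which sends $\ket0$ to $\phi$. Let $J$ be the tensor product of these isometries, with the identity on the central system in case (II). If $Z$ is a sum of products of at most $D$ factors $Y(\tau)$, then (\ref{eq:weyl}) reduces $Z$ and $\hat Z$ to sums of translations with the same coefficients. Hence
\begin{equation}
Z\Psi=J\hat Z\hat\Psi,\qquad \|Z\Psi\|=\|\hat Z\hat\Psi\|.
\label{eq:iso}
\end{equation}

Norms in the infinite model are bounded by classical integrals. Define
\begin{equation}
f_\tau(x):=C\kappa^2+C\kappa\sum_{k\neq0}e^{2\pi\ii (kA^\tau)\cdot x},\qquad f_{\cal I}:=\sum_{\tau\in{\cal I}}f_\tau,
\end{equation}
where $k$ runs over ${\cal K}\times{\cal K}$ in case (I) and over ${\cal K}$ in case (II). Since $v$ has zero mean, we can choose $C$ so that the coefficient of each $\hat T(u)$ in $\hat Y(\tau)$, and in each of its two terms, is bounded in norm by the $u$-th Fourier coefficient of $f_\tau$. The phases in (\ref{eq:weyl}) have modulus one, so this domination is preserved by sums and products. By Parseval's identity, for any set ${\cal E}$ of $n$-tuples of times,
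\begin{equation}
\Big\|\sum_{\cal E}\hat Y(\tau_n)\cdots\hat Y(\tau_1)\hat\Psi\Big\|\le\Big\|\sum_{\cal E}f_{\tau_n}\cdots f_{\tau_1}\Big\|_{L^2}.
\label{eq:major}
\end{equation}
All Fourier coefficients on the right are nonnegative, so enlarging ${\cal E}$ can only increase the bound.

We also need Rudin's inequality for lacunary sums \cite{Rudin}, in the form
\begin{equation}
\|f_{\cal I}\|_{L^{2n}}\le C\sqrt{n\kappa^2|{\cal I}|}\qquad\mbox{for }n\ge1,\quad\kappa^2|{\cal I}|\le2\Theta.
\label{eq:rudin}
\end{equation}
We recall the argument. Let $k\ne0$. No nontrivial combination of the vectors $kA^\tau$ with coefficients $0,\pm1$ vanishes, as one sees by applying $\xi_+$ to a nonzero component of $k$ and using $|\Lambda|>2$. Let $h$ be the real or the imaginary part of $\sum_{\tau\in{\cal I}}\exp(2\pi\ii(kA^\tau)\cdot x)$. Apply $e^{y\cos\varphi}\le\cosh y+\cos\varphi\sinh y$ to each term and expand the product. This gives $\int e^{yh}\le(\cosh y)^{|{\cal I}|}\le\exp(|{\cal I}|y^2/2)$ for all real $y$, and hence $\|h\|_{L^{2n}}\le C\sqrt{n|{\cal I}|}$. Summing over $k$ and adding the constant term yields (\ref{eq:rudin}).

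\subsection{Truncation of the Born series}

Expanding $M'$ gives a sum of terms $Y(\tau_l)\cdots Y(\tau_1)$ over all sequences $\tau_1<\dots<\tau_l$. Let $P$ be the sum of the terms with $l\le n:=4m$. The usual estimate of the remainder, which stops the expansion at $\tau_{n+1}$, loses a factor $\sqrt t$. This is too much at so low an order. Following the idea of partial time integration \cite{EY}, we stop the expansion only at the points of a grid. By using a doubly exponential sequence of grids we remove the loss at the cost of only $m$ further orders.

{\bf Lemma 2}. {\em Both $\|(M'-P)\Psi\|$ and $\|(\hat M'-\hat P)\hat\Psi\|$ are $O((\ln N)^{-\nu})$.}

{\bf Proof}: Let $2^r$ be the least power of two not smaller than $t$, and let $j_*$ be the least $j\ge1$ with $2^{j-1}\ge r$. Then $j_*\le m$. Put $\epsilon_j:=2^{-2^{j-1}}$ for $j<j_*$ and $\epsilon_{j_*}:=2^{-r}$. For all $1\le j\le j_*$,
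\begin{equation}
\epsilon_1\cdots\epsilon_{j-1}=2^{1-2^{j-1}}\le2\epsilon_j.
\label{eq:eps}
\end{equation}
Divide $[0,2^r)$ into $1/\epsilon_j$ equal intervals, the cells of level $j$. These partitions are nested, and the cells of level $j_*$ are single times.

To a sequence with $l>n$ we assign the least $j\ge1$ for which $\tau_{n+j}$ is the last member of the sequence in its cell of level $j$. Such a $j\le j_*$ exists: if the condition fails at $j$ then $\tau_{n+j+1}$ exists, and it cannot fail at $j_*$. Let $\Delta$ be that cell, and let $\Delta_i$ be the cell of level $i\le j$ that contains $\Delta$. For $i<j$ the times $\tau_{n+i}$ and $\tau_{n+i+1}$ share a cell of level $i$. By downward induction, $\tau_{n+i}\in\Delta_i$ for all $i\le j$.

For given $j$ and $\Delta$, the times later than $\Delta$ are unrestricted. They sum to the product $M'_{>\Delta}$ of all later factors $1+Y(\tau)$. Thus
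\begin{equation}
M'-P=\sum_{j=1}^{j_*}\sum_{\Delta}M'_{>\Delta}Z_{j,\Delta},\qquad\|M'_{>\Delta}\|\le C,
\end{equation}
where $Z_{j,\Delta}$ is a sum of products of $n+j\le D$ factors $Y$, with $\tau_1<\dots<\tau_n$ and $\tau_{n+i}\in\Delta_i$. The same identity holds with hats. By (\ref{eq:iso}), (\ref{eq:major}), H\"older's inequality with each factor in $L^{2D}$, and (\ref{eq:rudin}),
\begin{equation}
\fl\|Z_{j,\Delta}\Psi\|=\|\hat Z_{j,\Delta}\hat\Psi\|\le\frac{1}{n!}\big\|f_{[0,t)}^{\,n}f_{\Delta_1}\cdots f_{\Delta_j}\big\|_{L^2}\le\frac{(C\sqrt D)^D}{n!}\sqrt{\epsilon_1\cdots\epsilon_j}.
\end{equation}
There are $1/\epsilon_j$ cells of level $j$, and $\sqrt{\epsilon_1\cdots\epsilon_j}/\epsilon_j\le\sqrt2$ by (\ref{eq:eps}). Both remainders are therefore at most
\[
Cm\,\frac{(C\sqrt{5m})^{5m}}{(4m)!}\le (C')^m m^{-3m/2}=O(2^{-\nu m})=O((\ln N)^{-\nu}),
\]
which proves the lemma.

\subsection{Factorization over time blocks}

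Write the evolution over one block as
\begin{equation}
\hat M_b:=\prod_{\tau\in{\cal I}_b}(1+\hat Y(\tau))=\sum_uK_b(u)\otimes\hat T(u).
\end{equation}
For each cat map, the corresponding component of $u$ lies in ${\cal S}_L({\cal I}_b)$. If every block acted on its own fresh copy of the infinite model, the final state would be
\begin{equation}
\Xi:=\sum_{u^1,\dots,u^B}K_B(u^B)\cdots K_1(u^1)\psi\otimes\ket{u^1}\otimes\cdots\otimes\ket{u^B}.
\label{eq:Xi}
\end{equation}

{\bf Lemma 3}. {\em Up to $O(\eta)$, the quantities $F$, $\Fr$, $I$ and $\lambda$ (in $\ell^2$ norm) can be computed from $\Xi$, with $\psi\otimes\ket0^{\otimes B}$ as the initial state. In case (II) the same holds for $\rho_{\rm M}$ in trace norm.}

{\bf Proof}: Equations (\ref{eq:gaps}), (\ref{eq:iso}) and lemma 2 give
\[
M(t)\Psi=J\hat P\hat\Psi+O(\eta),\qquad \hat P\hat\Psi=\hat M_B\cdots\hat M_1\hat\Psi+O(\eta).
\]
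For each cat map, the sum $u^1+\dots+u^B$ determines its terms $u^b\in{\cal S}_L({\cal I}_b)$. Indeed, given two different decompositions, take the last block in which they differ. The difference in that block equals a sum of at most $2t\le\bar N$ vectors from earlier blocks, which contradicts lemma 1(a). Therefore
\[
\ket{u^1}\otimes\cdots\otimes\ket{u^B}\mapsto\hat T(u^B)\cdots\hat T(u^1)\ket0
\]
is an isometry. Applied to each cat map, it takes $\Xi$ to $\hat M_B\cdots\hat M_1\hat\Psi$. Like $J$, it acts on the subsystems separately and maps initial states to initial states, so it preserves all the listed quantities. Their Lipschitz continuity completes the proof.

Within one block linear response is accurate. Let $\hat\Sigma_b:=\sum_{\tau}\hat V(\tau)$ and $\hat\Sigma_b^{(2)}:=\sum_{\tau>\tau'}\hat V(\tau)\hat V(\tau')+\frac12\sum_\tau\hat V(\tau)^2$, with all times in ${\cal I}_b$. Uniformly in the unit vector $\psi$,
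\begin{eqnarray}
\hat M_b\hat\Psi=\big(1-\ii\kappa\hat\Sigma_b-\kappa^2\hat\Sigma_b^{(2)}\big)\hat\Psi+O(p^{3/2}),\nonumber\\
\|\kappa\hat\Sigma_b\hat\Psi\|=O(p^{1/2}),\qquad\|\kappa^2\hat\Sigma_b^{(2)}\hat\Psi\|=O(p).
\label{eq:block}
\end{eqnarray}
To see this, note that by (\ref{eq:major}) and (\ref{eq:rudin}) the terms with $l$ factors $\hat Y$ contribute at most $(C\sqrt{lp})^l/l!$. The sum over $l\ge3$ is $O(p^{3/2})$. The operator $\sum_\tau\kappa^2\hat V(\tau)^2$ has a majorant with supremum $O(p)$, so the terms with $l=2$ that contain some $\hat V(\tau)^2$ are $O(p^{3/2})$ as well. The remaining terms are those displayed, and the same majorants bound their norms.

\section{Mixing regime: two coupled cat maps}

\subsection{Fidelity, reduced fidelity and purity}

In case (I) we split $v=v_\s+v_\e+v_{\rm int}$. Here $v_\s$ contains the frequencies with $k_\e=0$, $v_\e$ those with $k_\s=0$, and $v_{\rm int}$ the rest. Each part has a classical correlation sum and a rate,
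\begin{equation}
\sigma_\bullet:=\frac12\sum_{r\in\Z}\int v_\bullet(x)v_\bullet(A^rx)\,dx,\qquad\Gamma_\bullet:=2\kappa^2\sigma_\bullet .
\end{equation}
Only finitely many $r$ contribute, because the orbit of a nonzero frequency leaves every finite set.

{\bf Theorem 1}. {\em Under (A1)--(A3),}
\begin{eqnarray}
F(t)&=&\exp[-(\Gamma_\s+\Gamma_\e+\Gamma_{\rm int})t]+O(\eta),\nonumber\\
\Fr(t)&=&\exp[-(\Gamma_\s+\Gamma_{\rm int})t]+O(\eta),\label{eq:main}\\
I(t)&=&\exp(-2\Gamma_{\rm int}t)+O(\eta).\nonumber
\end{eqnarray}

{\bf Proof}: The $K_b(u)$ are now numbers, so $\Xi=\bigotimes_b\hat M_b\ket0$. The relabelling $\ket k\mapsto\ket{kA}$ is a product of local unitaries. It fixes $\ket0$ and conjugates $\hat V(\tau)$ to $\hat V(\tau+1)$. We may therefore replace $\Xi$ by $\Phi^{\otimes B}$, where $\Phi$ is the state produced by a block with times $0,\dots,L-1$. Normalizing $\Phi$ changes $\Phi^{\otimes B}$ by $O(\kappa^2)$.

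Decompose the first order term as
\[
-\ii\kappa\sum_{\tau=0}^{L-1}\hat V(\tau)\ket{0,0}=\chi_\s\otimes\ket0+\ket0\otimes\chi_\e+\chi_{\rm int},
\]
according to the three parts of $v$. The vectors $\chi_\s,\chi_\e$ are orthogonal to $\ket0$, and $\chi_{\rm int}$ is orthogonal to $\ket0$ in each factor. Parseval's identity gives
\begin{equation}
\|\chi_\bullet\|^2=\kappa^2\int\Big(\sum_{\tau=0}^{L-1}v_\bullet(A^\tau x)\Big)^2dx=\Gamma_\bullet L+O(\kappa^2).
\label{eq:chi}
\end{equation}
Let $\Phi'$ be the unit vector proportional to $\ket{0,0}+\chi_\s\otimes\ket0+\ket0\otimes\chi_\e+\chi_{\rm int}$. By (\ref{eq:block}), $\|\Phi-\Phi'\|=O(p)$.

Errors in a tensor product add in squares. For unit vectors $a_j,a_j'$,
\begin{equation}
\fl\min_\varphi\Big\|\bigotimes_ja_j-e^{\ii\varphi}\bigotimes_ja'_j\Big\|^2=2-2\prod_j|\langle a_j|a'_j\rangle|\le\sum_j\|a_j-a'_j\|^2 .
\label{eq:tensor}
\end{equation}
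Replacing $\Phi^{\otimes B}$ by $\Phi'^{\otimes B}$ thus costs $O(\sqrt Bp)=O(\eta)$. Both fidelities are multiplicative, so with ${\cal N}:=1+\|\chi_\s\|^2+\|\chi_\e\|^2+\|\chi_{\rm int}\|^2$,
\[
F={\cal N}^{-B}+O(\eta),\qquad\Fr=\big[(1+\|\chi_\e\|^2)/{\cal N}\big]^B+O(\eta).
\]

For the purity, let $R_\s$ be the plane rotation that takes $\ket0$ to the direction of $\ket0+\chi_\s$, and define $R_\e$ likewise. Both are within $O(p^{1/2})$ of the identity. Let $\Phi''$ be the unit vector proportional to $\ket{0,0}+\chi_{\rm int}$. Then $(R_\s\otimes R_\e)\Phi''=\Phi'+O(p)$, and (\ref{eq:tensor}) and (\ref{eq:mirsky}) give
\begin{equation}
\|\lambda(M(t)\Psi)-\lambda(\Phi''^{\otimes B})\|_2=O(\eta).
\label{eq:Phi2}
\end{equation}
The purity of $\Phi''$ is $(1+O(p^2))/(1+\|\chi_{\rm int}\|^2)^2$, and purity is multiplicative too. Now take logarithms of the three $B$-th powers and insert (\ref{eq:chi}). The exponents agree with (\ref{eq:main}) up to $O(Bp^2+B\kappa^2+\kappa^2(t-BL))$, which is $O(\eta)$ by (\ref{eq:small}). This proves the theorem.

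If $v$ is a product of two functions of zero mean, then $\Gamma_\s=\Gamma_\e=0$ and theorem 1 is the law (\ref{eq:ZP}). In general the three rates are independent, and they add as semiclassical arguments suggest \cite{PJ,JP}.

\subsection{Schmidt spectrum}

Choose representatives $k_a$ of the $A_\s$-orbits, and $l_{a'}$ of the $A_\e$-orbits, that meet ${\cal K}\setminus\{0\}$. Define the finite matrix
\begin{equation}
w_{aa'}(\omega):=\sum_{n,n'\in\Z}v_{(k_aA_\s^n,\;l_{a'}A_\e^{n'})}\,e^{\ii\omega(n-n')},
\end{equation}
and let $\mu_1(\omega)\ge\mu_2(\omega)\ge\cdots$ be its singular values. They are Lipschitz functions of $\omega$ by (\ref{eq:mirsky}). The orbits of $A$ that carry $v_{\rm int}$ are labelled by $(a,a',n-n')$, so Parseval's identity gives $\int_0^{2\pi}\sum_a\mu_a^2\,d\omega/2\pi=2\sigma_{\rm int}$. For a product coupling $w$ has rank at most one, and $\mu_1^2$ is the product of the classical power spectra of the two factors.

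For a finite list $z$ of nonnegative numbers define the bipartite state
\begin{equation}
\Omega(z):=\bigotimes_i\frac{\ket{0}_\s\ket{0}_\e+z_i\ket{1}_\s\ket{1}_\e}{\sqrt{1+z_i^2}} .
\end{equation}
Its reduced density matrix is that of a free Fermi gas in which mode $i$ has fugacity $z_i^2$. Let $z^{(t)}$ be the list of all the numbers $\kappa\mu_a(2\pi j/t)$, $j=0,\dots,t-1$.

{\bf Theorem 2}. {\em Under (A1)--(A3),}
\begin{equation}
\big\|\lambda(U_\delta^t\Psi)-\lambda(\Omega(z^{(t)}))\big\|_2=O(\eta).
\label{eq:schmidt}
\end{equation}

{\bf Proof}: We start from (\ref{eq:Phi2}). In the basis $\ket{k_aA_\s^n}\otimes\ket{l_{a'}A_\e^{n'}}$, the coefficient matrix of $\chi_{\rm int}$ is $-\ii\kappa$ times a sum of $L$ copies of one finitely supported matrix, shifted by $(n,n')\mapsto(n+\tau,n'+\tau)$, $0\le\tau<L$. Reducing both indices modulo $L$ moves only $O(1)$ terms, so it changes the vector by $O(\kappa)$. The resulting matrix is block circulant. A discrete Fourier transform shows that its singular values are $z^{(L)}$.

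Up to $O(\kappa)$, the Schmidt coefficients of $\Phi''$ are therefore the normalized list $(1,z^{(L)})$. Up to $O(p)$ the same is true of $\Omega(z^{(L)})$, because $\|z^{(L)}\|_2^2=O(p)$ and so the terms with two or more occupied modes have norm $O(p)$. Write the two states in a common Schmidt basis and apply (\ref{eq:tensor}). We may then replace $\Phi''^{\otimes B}$ in (\ref{eq:Phi2}) by $\Omega(z^{(L)})^{\otimes B}$, at a cost $O(\sqrt B(p+\kappa))=O(\eta)$.

It remains to compare lists. By (\ref{eq:tensor}), $\|\Omega(z)-\Omega(z')\|\le\|z-z'\|_2$. Reordering a list or padding it with zeros does not affect the Schmidt coefficients. Pair the index $j$ in $z^{(BL)}$ with the index $\lfloor j/B\rfloor$ in one of the $B$ copies of $z^{(L)}$. The two values of $\omega$ differ by at most $2\pi/L$, so these lists are at distance $O(\kappa\sqrt{BL}/L)=O(\eta)$. Finally, pair equal indices in $z^{(BL)}$ and $z^{(t)}$. Now the values of $\omega$ differ by at most $2\pi(t-BL)/t$, and $O(t-BL)$ entries are left over. The distance is $O(\kappa\sqrt{t-BL})=O(\eta)$, which proves (\ref{eq:schmidt}).

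As $\kappa\to0$ at fixed $\Gamma_{\rm int}t$, the number of occupied modes in $\Omega(z^{(t)})$ becomes Poisson distributed with mean $\Gamma_{\rm int}t$. The spectrum is thus a ladder. One eigenvalue is close to $\exp(-\Gamma_{\rm int}t)$, and the $n$-th rung consists of $O(t^n)$ eigenvalues of size $O(\kappa^{2n})$. Purity detects only the top eigenvalue.

\subsection{Entanglement entropies}

{\bf Corollary}. {\em Under (A1)--(A3), for each fixed $\alpha>1$ and with a constant that also depends on $\alpha$,}
\begin{equation}
\tr\rho_{\rm M}^\alpha(t)=\exp(-\alpha\Gamma_{\rm int}t)+O(\eta+\kappa^{2\alpha-2}).
\label{eq:renyi}
\end{equation}
{\em The von Neumann entropy $S(t):=-\tr\rho_{\rm M}\ln\rho_{\rm M}$ satisfies}
\begin{equation}
S(t)=t\int_0^{2\pi}\frac{d\omega}{2\pi}\sum_a\kappa^2\mu_a^2(\omega)\Big[1-\ln\big(\kappa^2\mu_a^2(\omega)\big)\Big]+O(\eta\ln N).
\label{eq:vN}
\end{equation}

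{\bf Proof}: We have $\tr\rho_{\rm M}^\alpha=\sum_i\lambda_i^{2\alpha}$, which is a Lipschitz function on the unit ball of $\ell^2$. For $\Omega(z)$ it equals $\prod_i(1+z_i^{2\alpha})(1+z_i^2)^{-\alpha}$. The list $z^{(t)}$ has $O(t)$ entries of size $O(\kappa)$, and $\|z^{(t)}\|_2^2=\Gamma_{\rm int}t+O(\kappa^2)$. This gives (\ref{eq:renyi}).

For $S$ we use a continuity bound involving the second moment of the surprisal, in the spirit of \cite{BNW}. For $0\le y\le x\le1$,
\[
|x\ln x-y\ln y|\le(x-y)(1+|\ln x|)\le2(\sqrt x-\sqrt y)\sqrt x\,(1+|\ln x|).
\]
Put $H(\lambda):=\sum_i\lambda_i^2(1+|\ln\lambda_i^2|)^2$. By the Cauchy--Schwarz inequality, two normalized Schmidt sequences have entropies that differ by at most
\[
2\|\lambda-\lambda'\|_2\,[H(\lambda)+H(\lambda')]^{1/2}.
\]
The true sequence has at most $N$ nonzero terms. Treating those with $\lambda_i<1/N$ separately gives $H=O(\ln^2N)$. For $\Omega(z^{(t)})$, the variable $-\ln\lambda^2$, sampled with the weights $\lambda^2$, is a sum of $O(t)$ independent terms, one for each mode. Since $z_i^2\le C/t$, each term has mean $O(\ln(2t)/t)$ and second moment $O(\ln^2(2t)/t)$. So $H=O(\ln^2N)$ here too, and the two entropies differ by $O(\eta\ln N)$.

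One mode has entropy $z_i^2(1-\ln z_i^2)+O(\kappa^4|\ln\kappa|)$. As a function of $\omega$, the leading term has Lipschitz constant $O(\kappa^2|\ln\kappa|)$. The sum over modes therefore equals the integral in (\ref{eq:vN}) up to $O(\kappa^2|\ln\kappa|)=O(\eta)$. This completes the proof.

The error in (\ref{eq:vN}) vanishes when $N\to\infty$ and $\kappa\ln^4N\to0$. For a product coupling, the main term is the rate found by the replica method in \cite{DKZ}, with classical power spectra in place of thermal ones. As an example take $v=\cos(2\pi q_\s)\cos(2\pi q_\e)$, where $q_\s,q_\e$ are the position coordinates on the two tori. Then $\mu_1=1/2$ and $\Gamma_{\rm int}=\kappa^2/4$, and the main term is $\Gamma_{\rm int}t\,(1-\ln\Gamma_{\rm int})$. At a fixed value of the purity, the entropy diverges as the coupling is weakened.

\subsection{Limits of the time range}
\label{sec:limit}

{\bf Proposition}. {\em Let $\sigma_{\rm int}>0$ and $\gamma>0$. Put $t=\lceil N^\gamma\rceil$ and $\kappa=t^{-1/2}$. For any initial states, the left side of (\ref{eq:schmidt}) stays bounded away from zero as $N\to\infty$.}

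{\bf Proof}: Fix an integer $n>1/\gamma$. In $\Omega(z^{(t)})$, the configurations with $n$ occupied modes have a total weight that tends to $\exp(-2\sigma_{\rm int})(2\sigma_{\rm int})^n/n!>0$. Each has weight at most $(C/t)^n$, so any $N$ of them carry a weight that tends to zero. The squares of the Schmidt coefficients beyond the $N$-th therefore sum to at least a positive constant. For the true state these coefficients all vanish, and the claim follows.

Thus the exponent $\theta/(40\ln\ln N)$ in theorem 2 cannot be replaced by any positive constant. This obstruction concerns the full spectrum and does not rule out a longer range for theorem 1.

\section{Mixing environment: arbitrary central system}

We turn to case (II). The classical correlation function $c_r:=\int v(x)v(A^rx)\,dx$ is real and even in $r$, and it vanishes for large $|r|$. Define
\begin{equation}
\fl\bar Q(\tau):=\frac{c_0}{2}Q(\tau)+\sum_{r\ge1}c_rQ(\tau-r),\qquad{\cal L}_\tau\varrho:=-[Q(\tau),[\bar Q(\tau),\varrho]].
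\end{equation}

{\bf Theorem 3}. {\em Let $\varrho(t)$ solve the master equation}
\begin{equation}
\varrho(\tau+1)=\varrho(\tau)+\kappa^2{\cal L}_\tau\varrho(\tau),\qquad\varrho(0)=\ket\psi\bra\psi .
\label{eq:master}
\end{equation}
{\em Under (A1)--(A3), uniformly in the central Hilbert space and in $U_\s$, $Q$ and $\psi$,}
\begin{eqnarray}
\|\rho_{\rm M}(t)-\varrho(t)\|_1=O(\eta),\label{eq:rho}\\
F(t)=\Big|\bra\psi\prod_{\tau=0}^{t-1}\big(1-\kappa^2Q(\tau)\bar Q(\tau)\big)\ket\psi\Big|^2+O(\eta).\label{eq:F2}
\end{eqnarray}
{\em In particular, $\Fr(t)=\bra\psi\varrho(t)\ket\psi+O(\eta)$ and $I(t)=\tr\varrho^2(t)+O(\eta)$.}

{\bf Proof}: By (\ref{eq:Xi}), the reduced density matrix of $\Xi$ is ${\cal C}_B\cdots{\cal C}_1\varrho(0)$, where
\[
{\cal C}_b\varrho:=\sum_uK_b(u)\varrho K_b(u)^\dagger=\tr_\e\big[\hat M_b(\varrho\otimes\ket0\bra0)\hat M_b^\dagger\big].
\]
Let $\hat V_\e(\tau):=\sum_kv_k\hat T(kA^\tau)$. Then $\bra0\hat V_\e(\tau)\ket0=0$ and $\bra0\hat V_\e(\tau)\hat V_\e(\tau')\ket0=c_{\tau-\tau'}$. For pure $\varrho$ insert (\ref{eq:block}). The first order vanishes, and the second order is
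\[
-\kappa^2\sum_{\tau>\tau'}c_{\tau-\tau'}[Q(\tau),[Q(\tau'),\varrho]]-\frac{\kappa^2c_0}{2}\sum_\tau[Q(\tau),[Q(\tau),\varrho]],
\]
with all times in ${\cal I}_b$. Allowing $\tau'$ to precede the block adds only $O(1)$ terms. Hence
\begin{equation}
\fl{\cal C}_b=1+\kappa^2\sum_{\tau\in{\cal I}_b}{\cal L}_\tau+O(p^{3/2}+\kappa^2)=\prod_{\tau\in{\cal I}_b}(1+\kappa^2{\cal L}_\tau)+O(p^{3/2}+\kappa^2).
\end{equation}
By the spectral decomposition, this holds in the norm of maps on Hermitian operators equipped with the trace norm. In that norm $\|1+\kappa^2{\cal L}_\tau\|\le1+C\kappa^2$ and $\|{\cal C}_b\|\le\exp(C\kappa^4L)$, so all partial products are bounded. We replace the ${\cal C}_b$ one at a time and then restore the times outside the blocks. The total error is $O(Bp^{3/2}+B\kappa^2+\kappa^2(t-BL))=O(\eta)$, and lemma 3 gives (\ref{eq:rho}).

The fidelity amplitude of $\Xi$ is $\bra\psi K_B(0)\cdots K_1(0)\ket\psi$. By (\ref{eq:block}),
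\[
K_b(0)=\bra0\hat M_b\ket0=1-\kappa^2\sum_{\tau\in{\cal I}_b}Q(\tau)\bar Q(\tau)+O(p^{3/2}+\kappa^2)
\]
in operator norm. The same replacement of factors proves (\ref{eq:F2}).

Theorem 3 needs no separation of time scales, and the central system may be regular or chaotic. If it is slow, with $\|Q(1)-Q(0)\|\le\varepsilon$, then $\bar Q(\tau)=\sigma_\e Q(\tau)+O(\varepsilon)$, where $\sigma_\e=\frac12\sum_rc_r$. Up to a further error $O(\varepsilon)$ in (\ref{eq:rho}), the generator $\kappa^2{\cal L}_\tau$ may then be replaced by $-\kappa^2\sigma_\e[Q(\tau),[Q(\tau),\,\cdot\,]]$. This is the master equation of \cite{ZP}, in discrete time.

\section{Discussion and conclusions}

We have proved that the linear response formulas for fidelity, reduced fidelity and purity exponentiate for a finite, deterministic, quantized chaotic system, at times longer than any power of the Ehrenfest time. Successive blocks of time excite independent sets of Fourier modes, and for almost all prime $N$ the finite Hilbert space keeps these modes orthogonal to the required order. A single cat map therefore behaves as a sequence of fresh environments. The Schmidt spectrum and the master equation follow from the same fact.

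The proof uses the linearity of the cat map and the finite number of harmonics in the coupling, so it does not cover a kicked top as the environment. It applies to bounded $\Gamma t$ and says nothing about saturation. We have made no attempt to optimize the constants. The values of $N$ required are far beyond those accessible numerically, and the theorems should be read as statements about the semiclassical limit.

At times of order $N^\gamma$ the higher rungs of the Schmidt ladder no longer fit into the Hilbert space (section \ref{sec:limit}). One expects the exponential laws (\ref{eq:main}) to survive this. A proof would have to exploit cancellations among the phases in (\ref{eq:weyl}), which our majorant discards, and it remains an open problem.

\section*{References}

\begin{thebibliography}{99}

\bibitem{ZP} \v Znidari\v c M and Prosen T 2003 {\it Fidelity and purity decay in weakly coupled composite systems} J.~Phys.~A {\bf 36} 2463, {\tt quant-ph/0209145}

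\bibitem{Prosen} Prosen T 2002 {\it General relation between quantum ergodicity and fidelity of quantum dynamics} Phys.~Rev.~E {\bf 65} 036208

\bibitem{JSB} Jacquod Ph, Silvestrov P G and Beenakker C W J 2001 {\it Golden rule decay versus Lyapunov decay of the quantum Loschmidt echo} Phys.~Rev.~E {\bf 64} 055203(R)

\bibitem{CT} Cerruti N R and Tomsovic S 2002 {\it Sensitivity of wave field evolution and manifold stability in chaotic systems} Phys.~Rev.~Lett. {\bf 88} 054103

\bibitem{PJ} Petitjean C and Jacquod Ph 2006 {\it Quantum reversibility and echoes in interacting systems} Phys.~Rev.~Lett. {\bf 97} 124103

\bibitem{GPSZ} Gorin T, Prosen T, Seligman T H and \v Znidari\v c M 2006 {\it Dynamics of Loschmidt echoes and fidelity decay} Phys.~Rep. {\bf 435} 33

\bibitem{JP} Jacquod Ph and Petitjean C 2009 {\it Decoherence, entanglement and irreversibility in quantum dynamical systems with few degrees of freedom} Adv.~Phys. {\bf 58} 67

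\bibitem{FMT} Fujisaki H, Miyadera T and Tanaka A 2002 {\it Dynamical aspects of quantum entanglement for weakly coupled kicked tops}, {\tt quant-ph/0211110}

\bibitem{Pul} Pulikkottil J J, Lakshminarayan A, Srivastava S C L, B\"acker A and Tomsovic S 2019 {\it Entanglement production by interaction quenches of quantum chaotic subsystems}, {\tt arXiv:1909.04733}

\bibitem{DKZ} Dadras P, Kitaev A and Zhang P 2020 {\it Perturbative calculations of entanglement entropy}, {\tt arXiv:2011.09622}, equations (22) and (23)

\bibitem{ETH} O'Donovan P, Strasberg P, Modi K, Goold J and Mitchison M T 2024 {\it Quantum master equation from the eigenstate thermalization hypothesis}, {\tt arXiv:2411.07706}

\bibitem{Davies} Davies E B 1974 {\it Markovian master equations} Commun.~Math.~Phys. {\bf 39} 91

\bibitem{AP} Attal S and Pautrat Y 2006 {\it From repeated to continuous quantum interactions} Ann.~Henri Poincar\'e {\bf 7} 59

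\bibitem{EHK} Erd\H os L, Henheik J and Kolupaiev O 2024 {\it Loschmidt echo for deformed Wigner matrices}, {\tt arXiv:2410.08108}

\bibitem{ER} Eswarathasan S and Rivi\`ere G 2014 {\it Perturbation of the semiclassical Schr\"odinger equation on negatively curved surfaces}, {\tt arXiv:1405.3231}

\bibitem{Riv} Rivi\`ere G 2014 {\it Long-time dynamics of the perturbed Schr\"odinger equation on negatively curved surfaces}, {\tt arXiv:1412.4400}

\bibitem{HB} Hannay J H and Berry M V 1980 {\it Quantization of linear maps on a torus -- Fresnel diffraction by a periodic grating} Physica D {\bf 1} 267

\bibitem{KR1} Kurlberg P and Rudnick Z 2000 {\it Hecke theory and equidistribution for the quantization of linear maps of the torus} Duke Math.~J. {\bf 103} 47

\bibitem{Mirsky} Mirsky L 1960 {\it Symmetric gauge functions and unitarily invariant norms} Quart.~J.~Math. {\bf 11} 50

\bibitem{EM} Erd\H os P and Murty M R 1999 {\it On the order of $a$ (mod $p$)} CRM Proc.~Lecture Notes {\bf 19} 87

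\bibitem{KR2} Kurlberg P and Rudnick Z 2001 {\it On quantum ergodicity for linear maps of the torus} Commun.~Math.~Phys. {\bf 222} 201

\bibitem{BNS} Benatti F, Narnhofer H and Sewell G L 1991 {\it A non-commutative version of the Arnold cat map} Lett.~Math.~Phys. {\bf 21} 157

\bibitem{ABDF} Andries J, Benatti F, De Cock M and Fannes M 1999 {\it Multi-time correlations in quantized toral automorphisms}, {\tt math-ph/9901010}

\bibitem{Rudin} Rudin W 1960 {\it Trigonometric series with gaps} J.~Math.~Mech. {\bf 9} 203

\bibitem{EY} Erd\H os L and Yau H-T 2000 {\it Linear Boltzmann equation as the weak coupling limit of a random Schr\"odinger equation} Commun.~Pure Appl.~Math. {\bf 53} 667

\bibitem{BNW} Boes P, Ng N H Y and Wilming H 2022 {\it Variance of relative surprisal as single-shot quantifier} PRX Quantum {\bf 3} 010325

\end{thebibliography}
\end{document}
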